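# Visible points and test elements in hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapovich, Rivin, Schupp and Shpilrain proved that the preimage in a free group of an $SL(k,\mathbb Z)$-invariant subset of $\mathbb Z^k$ has annular density equal to the density of that subset. We prove a version of their theorem for every non-elementary hyperbolic group and every finite generating set, with an error term of optimal exponent. We also show that, in a torsion-free non-elementary hyperbolic group, the test elements are exactly the non-visible elements, up to an exponentially small set. In particular, test elements have annular density $1-1/\zeta(k)$ in the free group of rank $k$, and $1-1/\zeta(2g)$ in the orientable surface group of genus $g$.

## 1. Introduction

Throughout, $G$ is a non-elementary hyperbolic group with a finite symmetric generating set $S$. Let $|g|$ be word length, $S_n$ the sphere of radius $n$, and $\mathbb P_n$ the uniform probability on $S_n$. The *annular density* of a set is the limit of its measure under $\frac12(\mathbb P_{n-1}+\mathbb P_n)$. For $Y\subseteq\mathbb Z^b$, let $\rho(Y)$ be its limiting density in the cubes $[-N,N]^b$.

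An element $w\in G$ is *visible* if some homomorphism $G\to\mathbb Z$ sends it to $1$. Equivalently, its image in $H_1(G)/\text{torsion}$ has coprime coordinates. It is a *test element* if every endomorphism fixing it is an automorphism.

### Previous results

The main theorem of [KRSS] concerns the free group $F_k$ with a free basis and its abelianization $\alpha:F_k\to\mathbb Z^k$. It says that $\alpha^{-1}(Y)$ has annular density $\rho(Y)$ whenever $Y$ is $SL(k,\mathbb Z)$-invariant. Its main application is that test elements of $F_2$ have annular density $1-6/\pi^2$. The strongest later results known to me are the following.

* Antolín, Ciobanu and Viles [ACV] extended the main theorem to closed orientable surface groups with standard generators, using Sharp's local limit theorem [Sh]. They also computed the even and odd spherical densities of visible elements in free and surface groups. These results have no error term.
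* For general hyperbolic groups, Cantrell [Ca] proved a central limit theorem for the abelianization map. Cantrell and Sharp [CS] determined the relative growth of kernels of maps onto $\mathbb Z^b$.
* Snopce and Tanushevski [ST] proved that test elements have positive lower density in free and surface groups, answering [KRSS, Problem 5.1]. They give lower bounds but do not determine the density.

### New results

**Theorem 1.** *Let $\alpha:G\to\mathbb Z^b$ be a surjective homomorphism, $b\ge2$. There are an integer $q\ge1$, a periodic sequence of probability measures $\nu_n$ on $(\mathbb Z/q)^b$, and a constant $C$ with the following property. Put*
$$\rho_n(Y)=\sum_{a\in(\mathbb Z/q)^b}\nu_n(a)\,q^b\rho\big(Y\cap(a+q\mathbb Z^b)\big).$$
*For every $SL(b,\mathbb Z)$-invariant $Y\subseteq\mathbb Z^b$ these densities exist, and for all $n\ge2$,*
$$\big|\mathbb P_n(\alpha(w)\in Y)-\rho_n(Y)\big|\le Cn^{-(b-1)/2}\log^2n .$$
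*The exponent $(b-1)/2$ in this uniform bound cannot be increased.*

*For the abelianization of a free group with a free basis, one can take $q=2$ and $\nu_n$ uniform on the vectors with coordinate sum $n\bmod 2$. In that case $\frac12(\rho_{n-1}+\rho_n)=\rho$.*

The last assertion recovers the theorem of [KRSS], with a rate.

The correction modulo $q$ is necessary even for annular densities in $F_2$. Let $S$ consist of all reduced words of length one or two. Then $S_n$ consists of the reduced words of lengths $2n-1$ and $2n$, in proportion $1:3$. By the spherical densities computed in [KRSS], the proportion of visible elements tends to $\frac14\cdot\frac8{\pi^2}+\frac34\cdot\frac4{\pi^2}=\frac5{\pi^2}$, not $\frac6{\pi^2}$.

**Theorem 2.** *Let $G$ be torsion-free. No visible element is a test element, and there are $c,C>0$ such that*
$$\mathbb P_n(w\text{ is neither visible nor a test element})\le Ce^{-cn}.$$
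*Moreover:*

**(a)** *Let $G$ be free of rank $k\ge2$, or a closed orientable surface group of genus $g\ge2$ with $k=2g$. For the standard generators,*
$$\mathbb P_n(w\text{ is a test element})=1-\frac1{\zeta(k)}\Big(1-\frac{(-1)^n}{2^k-1}\Big)+O\big(n^{-(k-1)/2}\log^2n\big).$$
*Thus test elements have annular density $1-1/\zeta(k)$.*

**(b)** *In general, if $b_1(G)\le1$, the proportion of test elements in balls tends to $1$. If $b_1(G)\ge2$, its lower and upper limits lie strictly between $0$ and $1$.*

Problem 5.4 of [KRSS] asks whether test elements are generic in one-ended torsion-free hyperbolic groups. Part (b) determines exactly when they are.

The main ingredient is the following theorem. Let $\Gamma$ be a torsion-free hyperbolic group with a word metric. For $\gamma\in\Gamma$ and a homomorphism $\phi:G\to\Gamma$, put
$$\tau(\gamma)=\lim_{j\to\infty}\frac{|\gamma^j|}{j},\qquad L(\phi)=\min_{x\in\Gamma}\max_{s\in S}|x^{-1}\phi(s)x|.$$

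**Theorem 3.** *There are $c,C>0$ such that, with $\mathbb P_n$-probability at least $1-Ce^{-cn}$, the element $w$ satisfies*
$$\tau(\phi(w))\ge c\,n\,L(\phi)$$
*simultaneously for all homomorphisms $\phi:G\to\Gamma$ with non-cyclic image.*

This is optimal up to the constant, since $\tau(\phi(w))\le nL(\phi)$ always holds. For a single fixed $\phi$, linear growth is due to Gekhtman, Taylor and Tiozzo [GTT]. What is new is that $\phi$ may depend on $w$.

## 2. Conventions

The positive constants $c,C$ may change from line to line and never depend on $n$. By Coornaert [Co], there are $\lambda>1$ and $C_0\ge1$ with
$$\lambda^n\le\#S_n\le C_0\lambda^n .$$

Fix a geodesic word for each $w\in G$. Let $w_j$ be its prefix of length $j$. Cutting the word into blocks of prescribed lengths $r_1+\dots+r_m=n$ embeds $S_n$ in $\prod S_{r_i}$. Hence every event $E$ concerning the blocks satisfies
$$\mathbb P_n(E)\le C_0^m\,(\mathbb P_{r_1}\times\dots\times\mathbb P_{r_m})(E).\tag{1}$$

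We write $(x\cdot y)_p$ for the Gromov product. A space is $\delta$-hyperbolic if always $(x\cdot z)_p\ge\min\{(x\cdot y)_p,(y\cdot z)_p\}-\delta$.

## 3. Proof of Theorem 1

We use twisted adjacency matrices, as in [Sh, CS]. Steps 1–3 are valid for every $b\ge1$.

Cannon's automaton is a finite directed graph with edges labelled by $S$. Every vertex is reachable from an initial vertex, and the paths of length $n$ from that vertex correspond bijectively to $S_n$. In particular, all paths spell geodesics, and distinct paths from the same vertex represent distinct elements.

A strongly connected component is *maximal* if its adjacency matrix has spectral radius $\lambda$. We use two known facts.

* No path meets two maximal components [CF].
* Let $\mathcal K$ be maximal, and let $W_{\mathcal K}$ be the set of elements read along paths in $\mathcal K$. Then
$$G=B\,W_{\mathcal K}\,B\quad\text{for some finite }B\subset G.\tag{2}$$
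This consequence of [AL] is called thickness; see [GMM, GTT].

For $z\in\mathbb C^b$, let $M_{\mathcal K}(z)$ be the adjacency matrix of $\mathcal K$ in which an edge labelled $s$ has weight $e^{z\cdot\alpha(s)}$. Split each path into its part in a maximal component and the parts before and after. Paths avoiding maximal components have growth rate less than $\lambda$. So there is $\kappa<1$ such that, whenever $|\operatorname{Re}z|$ is small,
$$\big|\mathbb E_ne^{z\cdot\alpha(w)}\big|\le C\sum_{\mathcal K\text{ maximal}}\ \sum_{m=0}^n\kappa^{n-m}\lambda^{-m}\|M_{\mathcal K}(z)^m\|.\tag{3}$$

**Step 1: tails.** For real $t$, let $\lambda_{\mathcal K}(t)$ be the Perron eigenvalue of $M_{\mathcal K}(t)$. If $g\in W_{\mathcal K}$, applying (2) to $g^{-1}$ gives $g'\in W_{\mathcal K}$ with $|g'|=|g|+O(1)$ and $\alpha(g')=-\alpha(g)+O(1)$. The map $g\mapsto g'$ is boundedly many-to-one. Comparing weighted path counts gives $\lambda_{\mathcal K}(t)\le\lambda_{\mathcal K}(-t)$, so $\lambda_{\mathcal K}$ is even.

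Since $\lambda_{\mathcal K}$ is analytic, $\lambda_{\mathcal K}(t)\le\lambda e^{C|t|^2}$ near $0$. By (3), $\mathbb E_ne^{t\cdot\alpha(w)}\le Ce^{Cn|t|^2}$ for small $t$. Put $D=\sqrt n\log n$. Chernoff's bound gives
$$\mathbb P_n(\|\alpha(w)\|_\infty>D)\le Ce^{-c\log^2n}.\tag{4}$$

**Step 2: Fourier decay.** Let $\Delta_{\mathcal K}\le\mathbb Z^b$ be generated by the differences $\alpha(p)-\alpha(p')$, where $p,p'$ are paths in $\mathcal K$ with the same length and endpoints.

This subgroup has finite index. Otherwise a nonzero linear form $f$ vanishes on it. For loops $p,p'$ at one vertex, comparing $p^{|p'|}$ with $p'^{|p|}$ shows that $f\alpha(p)/|p|$ is a constant $a$. Hence $f\alpha(g)=a|g|+O(1)$ on $W_{\mathcal K}$, and by (2) on all of $G$. Comparing $g$ with $g^{-1}$ gives $a=0$. Then the homomorphism $f\alpha$ is bounded, hence zero, a contradiction.

Choose $q$ with $q\mathbb Z^b\subseteq\Delta_{\mathcal K}$ for all maximal $\mathcal K$. Fix $\mathcal K$, and choose finitely many pairs of paths whose differences $v_j$ generate $\Delta_{\mathcal K}$. For a fixed large $N$, each pair can be given a common prefix and suffix so that it starts at any prescribed vertex of $\mathcal K$ and has length $N$.

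Conjugate by a positive diagonal matrix to make $\lambda^{-1}M_{\mathcal K}(0)$ stochastic. The two paths of a pair contribute to the same entry of the $N$th power. Therefore, in the maximum-row-sum norm,
$$\big\|\lambda^{-N}M_{\mathcal K}(2\pi i\theta)^N\big\|\le1-c\max_j\operatorname{dist}(\theta\cdot v_j,\mathbb Z)^2 .\tag{5}$$
Put $\chi_n(\theta)=\mathbb E_ne^{2\pi i\theta\cdot\alpha(w)}$. Each vector $qe_i$ is an integer combination of the $v_j$, so (3) and (5) give
$$|\chi_n(\theta)|\le C\exp\big(-cn\operatorname{dist}(\theta,q^{-1}\mathbb Z^b)^2\big).\tag{6}$$

**Step 3: residues.** Enlarge the automaton so that its vertices also record $\alpha\bmod q$. The new adjacency matrix is nonnegative, and its $n$th power is $O(\lambda^n)$. By Perron–Frobenius theory, its eigenvalues of modulus $\lambda$ are $\lambda$ times roots of unity. The bound on powers makes them semisimple. Thus the law of $\alpha(w)\bmod q$ under $\mathbb P_n$ is $\nu_n+O(e^{-cn})$ for a periodic sequence $\nu_n$.

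**Step 4: divisibility.** For $d\ge1$,
$$\mathbb P_n(\alpha(w)\in d\mathbb Z^b)=d^{-b}\sum_{\theta\in d^{-1}\mathbb Z^b/\mathbb Z^b}\chi_n(\theta).$$
Let $d'=\gcd(d,q)$. The terms with $\theta\in q^{-1}\mathbb Z^b$ contribute
$$(d'/d)^b\,\mathbb P_n(\alpha(w)\in d'\mathbb Z^b)=\rho_n(d\mathbb Z^b)+O(e^{-cn}).$$
Any other $\theta$ differs from a nearest point of $q^{-1}\mathbb Z^b$ by a nonzero vector of $(dq)^{-1}\mathbb Z^b$, and each such vector occurs at most $q^b$ times. By (6), these terms contribute at most
$$Cd^{-b}\sum_{0\ne v\in\mathbb Z^b}e^{-cn|v|^2/d^2}\le Cn^{-b/2}.$$
So, uniformly in $d$,
$$\mathbb P_n(\alpha(w)\in d\mathbb Z^b)=\rho_n(d\mathbb Z^b)+O(n^{-b/2}).\tag{7}$$
Integrating (6) also gives, for every $b\geq1$,
$$\sup_z\mathbb P_n(\alpha(w)=z)\le Cn^{-b/2}.\tag{8}$$

**Step 5: invariant sets.** For $z\ne0$, membership in $Y$ depends only on $\gcd(z)$. By Möbius inversion, $1_Y(z)=\sum_{d\mid\gcd(z)}c_d$, where $|c_d|$ is at most the number of divisors of $d$.

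The cube $[-N,N]^b$ contains at most $(3N/d)^b$ nonzero points of $d\mathbb Z^b$. By dominated convergence, the densities in the theorem exist and $\rho_n(Y)=\sum_dc_d\,\rho_n(d\mathbb Z^b)$.

The function $\sum_{d\le D}c_d1_{d\mathbb Z^b}$ agrees with $1_Y$ when $0<\|z\|_\infty\le D$, and $\sum_{d\le D}|c_d|=O(D\log D)$. By (4), (7) and (8), for large $n$,
$$|\mathbb P_n(\alpha(w)\in Y)-\rho_n(Y)|\le Cn^{-b/2}D\log D+C\sum_{d>D}|c_d|d^{-b}\le Cn^{-(b-1)/2}\log^2n.$$

**Sharpness.** For large $n$, let $Y$ be the union of the sets $p\mathbb Z^b\setminus\{0\}$ over primes $D<p\le2D$. By the Chinese remainder theorem,
$$\rho_n(Y)=1-\prod_{D<p\le2D}(1-p^{-b})\ge cD^{1-b}/\log D.$$
By (4), $\mathbb P_n(\alpha(w)\in Y)$ decays faster than every power of $n$. So the exponent cannot be increased.

**Free groups.** For a free basis, use the automaton that remembers the last letter. It has one maximal component. For letters $y\ne x^{\pm1}$, the words $xx$ and $yx$ both label loops at the state $x$. Thus $\Delta_{\mathcal K}$ contains all $\pm e_i\pm e_j$ with $i\ne j$, and we can take $q=2$.

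By (3) and (5), $\chi_n\to0$ on $\frac12\mathbb Z^b/\mathbb Z^b$, except at $0$ and $(\frac12,\dots,\frac12)$. At these two points it equals $1$ and $(-1)^n$. This identifies $\nu_n$. ∎

**Remark.** Take $c_d$ to be Euler's function in Step 5. The error $O(D^2n^{-k/2})$ tends to $0$ for $k\ge3$. Hence the annular mean of $\gcd\alpha(w)$ in $F_k$ tends to $\zeta(k-1)/\zeta(k)$, as conjectured after Problem 5.3 of [KRSS].

## 4. Estimates for one action

A *pointed action* is an isometric action of $G$ on a geodesic $\delta$-hyperbolic space $Z$, with a base point $o$ such that $d(o,so)\le1$ for all $s\in S$. Write $|g|_Z=d(o,go)$, and let $\tau_Z$ denote stable translation length. The action is *non-elementary* if it has two independent loxodromic elements.

We use the following consequence of [GTT, Theorem 1.1], which applies to hyperbolic groups with any finite generating set and does not require properness:

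> For a non-elementary action, $|w|_Z/n$ converges in $\mathbb P_n$-probability to a positive constant.

We apply it only to Cayley graphs and $\mathbb R$-trees. In the second case one may restrict to the separable subtree spanned by the orbit.

**Lemma 4.** *For a non-elementary pointed action there is $\ell\in(0,1)$ such that, for every $\theta>0$, all sufficiently large $r$ satisfy*
$$\delta\le\frac{\ell r}8,\qquad\mathbb P_r(|u|_Z\le\ell r)\le\theta,\qquad(\mathbb P_r\times\mathbb P_r)\Big((uo\cdot u'o)_o\ge\frac{\ell r}8\Big)\le\theta^2.\tag{9}$$

*Proof.* Let $2\ell$ be the constant above. Only the third inequality needs proof.

Fix an integer $k$. If the Gromov product of $u,u'$ in the Cayley graph of $G$ is at least $k$, their prefixes of length $k$ are at bounded distance. By (1), this has probability $O(\lambda^{-k})$.

Otherwise $g=u^{-1}u'$ has length between $2r-2k$ and $2r$, and $u^{-1}$ is within $O(k+1)$ of the prefix $g_r$. So each $g$ arises from $O_k(1)$ such pairs. Letting $r\to\infty$ and then $k\to\infty$ shows that $|u^{-1}u'|_Z/r\to4\ell$ in probability. Hence $(uo\cdot u'o)_o/r\to0$ in probability. ∎

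We also need the standard local-to-global estimate. Suppose that $(w'^{-1}o\cdot w''o)_o$ and $(w''^{-1}o\cdot w'o)_o$ are at most $k$, and that $|w'|_Z,|w''|_Z>2k+2\delta$. Then
$$\tau_Z(w'w'')\ge|w'|_Z+|w''|_Z-4k-4\delta.\tag{10}$$
Indeed, along the sequence $x_0=o,\ x_1=w'o,\ x_2=w'w''o,\dots$, induction gives $(x_0\cdot x_{i+1})_{x_i}\le k+\delta$.

The first part of the next proof adapts a familiar argument for random walks; compare [Su].

**Lemma 5.** *For each $\ell\in(0,1)$ there is $\theta>0$ with the following property. For each $r$ there are $c,C>0$ such that every pointed action satisfying (9) satisfies, for all $n\ge1$:*

**(a)** $\mathbb P_n((wo\cdot y)_o\ge t)\le Cn^Ce^{-ct}$ *for all $y\in Z$ and $t\ge0$;*

**(b)** $\mathbb P_n(\tau_Z(w)\le cn)\le Ce^{-cn}$.

*The constants do not otherwise depend on the action.*

*Proof.* Fix $y\in Z$. If $(uo\cdot y)_o$ and $(u'o\cdot y)_o$ are both at least $\ell r/4$, then $(uo\cdot u'o)_o\ge\ell r/8$. Thus $\mathbb P_r((uo\cdot y)_o\ge\ell r/4)\le\theta$. It follows that
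$$d(y,uo)-d(y,o)=|u|_Z-2(uo\cdot y)_o\ge\ell r/2$$
with probability at least $1-2\theta$, uniformly in $y$.

Cut $w$ into $m=\lfloor n/r\rfloor$ blocks of length $r$ and a remainder. Each block decreases the distance to $y$ by at most $r$. Under the product measure, conditionally on the earlier blocks, it increases that distance by at least $\ell r/2$ with probability at least $1-2\theta$. By (1), the $\mathbb P_n$-probability of $\ell m/10$ or more failures is at most $C_0^{m+1}2^m(2\theta)^{\ell m/10}$.

Choose $\theta$ so that $2C_0(2\theta)^{\ell/10}\le\frac12$. If there are fewer failures, the total increase is at least $0.35\,\ell mr-r$. Therefore
$$\mathbb P_n\big(d(y,wo)\le d(y,o)+\ell n/4\big)\le Ce^{-cn}.\tag{11}$$

(a) Iterating the hyperbolicity inequality gives
$$d(y,o)-(wo\cdot y)_o=(o\cdot wo)_y\ge\min_jd(y,w_jo)-1-\delta\lceil\log_2n\rceil.$$
Put $t'=t-1-\delta\lceil\log_2n\rceil$. Since $\delta\le r$, we may assume $t'>0$. If $(wo\cdot y)_o\ge t$, then $d(y,w_jo)\le d(y,o)-t'$ for some $j$, and necessarily $j\ge t'$. By (1) and (11), the probability is at most $C\sum_{j\ge t'}e^{-cj}$. This proves (a).

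(b) Cut $w=w'w''$ into halves. By (11) with $y=o$, part (a) and (1), the following holds outside an exponentially small set: both $|w'|_Z$ and $|w''|_Z$ are at least $\ell n/10$, and both Gromov products in (10) are at most $\ell n/100$. Now apply (10). ∎

## 5. The limit tree

We prove Theorem 3 by contradiction. This section constructs a limit tree and shows that two independent random words rarely have overlapping images in it. Section 6 uses this to exclude cancellation for a whole family of homomorphisms at once.

### 5.1. Standard facts

Let $X$ be the Cayley graph of $\Gamma$. Each $\gamma\ne1$ lies in a unique maximal cyclic subgroup $E(\gamma)$. This subgroup is malnormal and is the centralizer of every nontrivial power of $\gamma$. Choose a geodesic line $A(\gamma)$ joining the fixed points of $\gamma$ at infinity, depending only on $E(\gamma)$. There is $K\ge1$ such that, for all $\gamma,\gamma'\ne1$:

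**(H1)** $\tau(\gamma)\ge1/K$, and $|d(x,\gamma x)-\tau(\gamma)-2d(x,A(\gamma))|\le K$ for all $x\in X$.

**(H2)** If $\gamma$ and $\gamma'$ each move both $x$ and $y$ by at most $t$, and $d(x,y)\ge K(t+1)$, then $E(\gamma)=E(\gamma')$.

The first is the usual axis estimate. The second is the commutator argument of [Pa, RS], which we recall. Let $N$ be the size of a ball of radius a suitable multiple of $\delta$. Near the middle of $[x,y]$, the elements $\gamma$ and $\gamma'^j$, $0\le j\le N$, act as translations up to error $O(\delta)$. Their commutators therefore move the midpoint by $O(\delta)$, so two of them coincide. Hence $\gamma$ commutes with a nontrivial power of $\gamma'$.

### 5.2. Construction

Conjugating $\phi$ changes neither side of the inequality in Theorem 3. So it suffices to consider the set $\mathcal H$ of homomorphisms with non-cyclic image and $\max_s|\phi(s)|=L(\phi)$. Each $\phi\in\mathcal H$ gives a non-elementary pointed action on the space $X_\phi$ obtained by dividing the metric of $X$ by $L(\phi)$, with $o=1$.

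Call $\mathcal U\subseteq\mathcal H$ *tame* if the conclusion of Theorem 3 holds, with some constants, when $\phi$ is restricted to $\mathcal U$. Subsets and finite unions of tame sets are tame. By Lemmas 4 and 5, finite sets are tame.

**Suppose that $\mathcal H$ is not tame.** Then the complements of tame sets form a proper filter. Extend it to an ultrafilter $\omega$ on $\mathcal H$. This ultrafilter contains no tame set. Each set $\{L\le N\}$ is finite, so $\lim_\omega L(\phi)=\infty$. Hence
$$(T,o)=\lim_\omega(X_\phi,o)$$
is an $\mathbb R$-tree. This is the Bestvina–Paulin construction.

Let $H$ be the group of families $(\gamma_\phi)$ in $\Gamma$ with $\lim_\omega|\gamma_\phi|/L(\phi)<\infty$, modulo equality $\omega$-almost everywhere. It acts on $T$ by isometries. The homomorphism $g\mapsto(\phi(g))$ gives a pointed action of $G$ on $T$.

An *arc* is a compact segment $I=[x,y]\subset T$. Write $|I|$ for its length, and put $|h|_I=\max\{d(x,hx),d(y,hy)\}$. Displacement functions on trees are convex, so $|h|_{I'}\le|h|_I$ when $I'\subseteq I$.

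For $h=(\gamma_\phi)\ne1$, (H1) shows that $\Lambda(h)=\lim_\omega A(\gamma_\phi)$ is a line in $T$. Passing to the limit in (H1) and (H2) gives:

**(T1)** $d(x,\Lambda(h))\le\frac12d(x,hx)$ for all $x\in T$.

**(T2)** If $h=(\gamma_\phi)$ and $h'=(\gamma'_\phi)$ are nontrivial and $|h|_I,|h'|_I<|I|/K$, then $E(\gamma_\phi)=E(\gamma'_\phi)$ almost everywhere. In particular, $\Lambda(h)=\Lambda(h')$.

**Lemma 6.** *The action of $G$ on $T$ is non-elementary.*

*Proof.* By the definition of $L(\phi)$, every point of $T$ is moved at least $1$ by some generator. Since $G$ is finitely generated, Serre's lemma gives an element $g$ that is loxodromic on $T$.

The images are non-cyclic and $S$ is finite. So some $s\in S$ satisfies $\phi(s)\notin E(\phi(g))$ almost everywhere. By malnormality, $E(\phi(g))\ne E(\phi(sgs^{-1}))$ almost everywhere. By (T2), the axes of $g$ and $sgs^{-1}$ overlap in length at most $K\tau_T(g)$. These two elements are therefore independent. ∎

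### 5.3. Random segments rarely overlap

By Lemmas 4, 5(a) and 6, together with (1), every finite set $\Omega\subset T$ satisfies
$$\mathbb P_n\big(\exists j\le n,\ \exists y\in\Omega:\ (w_j^{-1}wo\cdot y)_o\ge t\big)\le C\,\#\Omega\;n^Ce^{-ct}.\tag{12}$$

We apply this through the following observation. Orient subarcs of $[o,wo]$ away from $o$.

**(O)** Let $I\subseteq[o,wo]$ be contained in an arc $J$. Suppose that $w_jo$ is within $r$ of a point $z$ in the first half of $I$. Then some endpoint $y$ of $w_j^{-1}J$ satisfies $(w_j^{-1}wo\cdot y)_o\ge|I|/2-r$.

Indeed, the endpoint $y'$ of $J$ in the forward direction of $I$ has $(wo\cdot y')_z\ge|I|/2$. Move the base point to $w_jo$ and translate by $w_j^{-1}$.

Call a nondegenerate arc $I$ *flexible* if $\inf_{h\in H\setminus\{1\}}|h|_I=0$, and *rigid* otherwise. These notions are $H$-invariant.

Suppose that $I$ is flexible. By (T2), all $h\ne1$ with $|h|_I<|I|/K$ have the same line, which we call $\Lambda(I)$. By (T1), $I\subseteq\Lambda(I)$. Nondegenerate subarcs of $I$ are flexible and have the same line. Consequently:

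**(F)** Two flexible arcs with nondegenerate intersection have the same line.

Suppose that $I$ is rigid, with infimum $a>0$. If $h\ne h'$ map $I$ into an arc $J$ with the same orientation, the two images are offset by at least $a$. Otherwise we would have $|h^{-1}h'|_I<a$. Consequently:

**(R)** For rigid $I$ and every arc $J$, we have $\#\{h\in H:hI\subseteq J\}\le C_I(|J|+1)$.

**Lemma 7.** *For every $\eta>0$, the $\mathbb P_n$-probability that $[o,wo]$ contains a flexible arc of length $\eta n$ tends to $0$.*

*Proof.* Let $\mathcal L$ be the set of lines of flexible arcs that have length at least $\eta/2$ and lie in some $[o,so]$, $s\in S$. By (F), $\mathcal L$ is finite. Intersect each of its lines with the closed ball of radius $n$ about $o$, and let $\Omega$ be the set of endpoints of the resulting arcs. Then $\#\Omega\le2\#\mathcal L$.

Suppose that $I\subseteq[o,wo]$ is flexible of length $\eta n$. The $n$ arcs $[w_jo,w_{j+1}o]$ cover $[o,wo]$. So one of them meets the first half of $I$ in length at least $\eta/2$. By (F), the arc $w_j^{-1}I$ lies on a line of $\mathcal L$. It also lies within distance $n$ of $o$.

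By (O), the event in (12) occurs with $t=\eta n/2-1$. Its probability tends to $0$. ∎

**Lemma 8.** *For every $\varepsilon>0$, uniformly over arcs $J\subset T$ with $|J|\le2n$,*
$$\mathbb P_n\big(\exists h\in H:\ |h[o,wo]\cap J|\ge\varepsilon n\big)\longrightarrow0 .$$

*Proof.* Put $\eta=\varepsilon/8$ and fix $r$. Call $u\in S_r$ *bad* if $[o,uo]$ contains a flexible arc of length $\eta r$, and *good* otherwise. By Lemma 7, the proportion $\beta_r$ of bad elements tends to $0$ as $r\to\infty$.

For each good $u$, cut $[o,uo]$ into consecutive arcs of length $\eta r$ and discard the remainder. This gives a finite family $\mathcal A$ of rigid arcs. For good $u$, every subarc of $[o,uo]$ of length at least $2\eta r$ contains a member of $\mathcal A$. By (R), the set
$$\mathcal E=\{h'\in H:\ h'I'\subseteq J\text{ for some }I'\in\mathcal A\}$$
has $O_r(n)$ elements. Let $\Omega$ consist of the endpoints of the arcs $h'^{-1}J$, $h'\in\mathcal E$. This set does not depend on $w$.

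Cut $w$ into blocks of length $r$ and a remainder. By (1), each block is bad with probability at most $C_0^3\beta_r$. By Markov's inequality, at most $\eta n/r$ blocks are bad, except with probability at most $C_0^3\beta_r/\eta$.

Suppose this holds, and that $hI\subseteq J$ for an arc $I\subseteq[o,wo]$ of length $\varepsilon n$. The first half of $I$ has length $4\eta n$. It is covered by the arcs $[w_jo,w_{j+r}o]$ of the blocks and the arc of the remainder. The bad blocks and the remainder cover length at most $\eta n+r$. So for large $n$ some good block, starting at position $j$, covers length at least $2\eta r$.

Hence $w_jI'$ lies in the first half of $I$ for some $I'\in\mathcal A$, and so $hw_j\in\mathcal E$. Apply (O) to $I\subseteq h^{-1}J$. It shows that the event in (12) occurs with $t=\varepsilon n/2-r$.

The probability in the lemma is therefore at most $C_0^3\beta_r/\eta+o(1)$ as $n\to\infty$, uniformly in $J$. Let $r\to\infty$. ∎

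## 6. Proof of Theorem 3

A family of pairs of indices is *non-crossing* if it contains no pairs $\{j,i\}$, $\{j',i'\}$ with $j<j'<i<i'$. This property is invariant under cyclic rotation of the indices. There are at most $3^m$ non-crossing families of disjoint pairs in $\{1,\dots,m\}$, because such a family is determined by marking each index as a left end, a right end or unused.

**Lemma 9.** *Let $x_0,\dots,x_m$ be points of an $\mathbb R$-tree, and suppose that each $\sigma_i=[x_{i-1},x_i]$ has length at most $2R$. If*
$$\sum_i|\sigma_i|-d(x_0,x_m)\ge12\varepsilon mR,$$
*then there is a non-crossing family of at least $\varepsilon^2m/2$ disjoint pairs $\{j,i\}$ with $|\sigma_j\cap\sigma_i|\ge2\varepsilon R$.*

*Proof.* Reduce the path one segment at a time. Inductively, $[x_0,x_{i-1}]$ is a concatenation of pieces of earlier segments, with at most one piece from each and with increasing indices. Appending $\sigma_i$ cancels a terminal part of this geodesic and adds at most one new piece. Record the pair $\{j,i\}$ whenever a positive length of the piece from $\sigma_j$ is cancelled at step $i$.

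Each piece is deleted at most once, and each step shortens at most one piece without deleting it. So at most $2m$ pairs are recorded. When $\{j,i\}$ is recorded, all pieces with indices strictly between $j$ and $i$ are gone. So the recorded family is non-crossing.

The left side of the hypothesis is twice the total cancelled length. Pairs cancelling less than $2\varepsilon R$ contribute at most $8\varepsilon mR$ to it. Every other pair contributes at most $4R$, so there are at least $\varepsilon m$ other pairs.

The parts of a segment cancelled in different pairs have disjoint interiors. Thus each index lies in at most $1/\varepsilon$ of these other pairs. A greedy choice gives at least $\varepsilon^2m/2$ disjoint ones. ∎

We now find a tame set in $\omega$, which is the desired contradiction.

**Constants.** Take $\ell$ from Lemma 4 applied to $T$. Take $\theta$ from Lemma 5, and choose $r$ so that $T$ satisfies (9). Put $\varepsilon=\ell/1000$, and choose $\beta\in(0,1)$ with $3C_0\beta^{\varepsilon^2/2}\le\frac12$.

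Given an integer $R$, consider elements $u,v\in G$ with word lengths in $[R,2R]$. Call $u$ *short* if $|u|_T\le\ell R$. Say that $u,v$ *match* if
$$|[o,uo]\cap h[o,vo]|\ge\varepsilon R\quad\text{for some }h\in H.$$
By Lemmas 4 and 8, we can fix $R\ge2/\varepsilon$ with the following property. On spheres with radii in $[R,2R]$, a uniform element is short with probability at most $\beta$, and two independent uniform elements match with probability at most $\beta$.

**The set $\mathcal U$.** In any metric space, put
$$\langle x,y;x',y'\rangle=\tfrac12\big|d(x,y')+d(y,x')-d(x,x')-d(y,y')\big|.$$
In a tree, this is the length of $[x,y]\cap[x',y']$. Write $|g|_\phi$ for $|g|_{X_\phi}$. Let $\mathcal U$ be the set of $\phi\in\mathcal H$ satisfying the following conditions, for all $u,v$ with word lengths in $[R,2R]$.

* **(U1)** $X_\phi$ satisfies (9).
* **(U2)** If $u$ is not short, then $|u|_\phi>\ell R$.
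* **(U3)** If some $\gamma\in\Gamma$ satisfies $d(o,\gamma o)\le5R$ and $\langle o,\phi(u)o;\gamma o,\gamma\phi(v)o\rangle\ge\varepsilon R$ in $X_\phi$, then $u,v$ match.

Conditions (U1) and (U2) hold almost everywhere. Indeed, the hyperbolicity constants of the $X_\phi$ tend to $0$, and finitely many strict inequalities in $T$ persist almost everywhere.

If (U3) failed almost everywhere, it would do so for one fixed non-matching pair $u,v$. The witnesses $\gamma_\phi$ would define an element of $H$ showing that $u,v$ match. Hence $\mathcal U\in\omega$.

We show that $\mathcal U$ is tame. Let $n$ be large.

**Homomorphisms with $L(\phi)\le\sqrt n$.** There are at most $e^{C\sqrt n}$ of these in $\mathcal U$. By (U1), Lemma 5(b) applies to all of them with the same constants. A union bound gives $\tau(\phi(w))\ge cnL(\phi)$ for all of them, outside an exponentially small set of $w$.

**Homomorphisms with $L(\phi)>\sqrt n$.** Cut $w$ into $m=\lfloor n/R\rfloor$ blocks $u_1,\dots,u_m$ of prescribed lengths in $[R,2R]$. Call $w$ *regular* if

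* fewer than $m/4$ blocks are short, and
* there is no non-crossing family of at least $\varepsilon^2m/2$ disjoint pairs of matching blocks.

This definition does not involve $\phi$. Disjoint pairs of blocks are independent under the product measure, so (1) gives
$$\mathbb P_n(w\text{ is not regular})\le C_0^m\big(2^m\beta^{m/4}+3^m\beta^{\varepsilon^2m/2}\big)\le2^{1-m}.$$

Let $w$ be regular, and let $\phi\in\mathcal U$ have $L(\phi)>\sqrt n$. Put $x_i=\phi(u_1\cdots u_i)o\in X_\phi$. The hyperbolicity constant of $X_\phi$ is $O(n^{-1/2})$. Gromov's tree approximation lemma [GH, Chapter 2] maps $x_0,\dots,x_m$ to an $\mathbb R$-tree, increasing no distance and decreasing each by at most $O(n^{-1/2}\log n)\le1$. Let $\sigma_i$ join the images of $x_{i-1}$ and $x_i$.

Suppose that $|\sigma_i\cap\sigma_j|\ge2\varepsilon R$. Then in $X_\phi$,
$$\langle x_{i-1},x_i;x_{j-1},x_j\rangle\ge2\varepsilon R-2\ge\varepsilon R,\qquad d(x_{i-1},x_{j-1})\le4R+1\le5R.$$
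By (U3), the blocks $u_i,u_j$ match. Regularity and Lemma 9 therefore give
$$\sum_i|u_i|_\phi-|w|_\phi\le12\varepsilon mR+m\le13\varepsilon n.\tag{13}$$

Write $w=w'w''$, where $w'$ is the product of the first $\lfloor m/2\rfloor$ blocks. The same argument applies to the rotated sequence of blocks, so (13) also holds with $w''w'$ in place of $w$. By the triangle inequality, both Gromov products in (10) are at most $7\varepsilon n$. By (13) and (U2),
$$|w'|_\phi,\ |w''|_\phi\ \ge\ (\lfloor m/2\rfloor-m/4)\,\ell R-13\varepsilon n\ \ge\ \ell n/5.$$
Now (10) gives $\tau(\phi(w))\ge\frac14\ell nL(\phi)$. All lower bounds on $n$ used here are independent of $\phi$.

Thus $\mathcal U$ is tame and belongs to $\omega$, a contradiction. So $\mathcal H$ is tame, which is Theorem 3. ∎

## 7. Proof of Theorem 2

If a homomorphism $f:G\to\mathbb Z$ has $f(w)=1$, then $g\mapsto w^{f(g)}$ is a non-surjective endomorphism fixing $w$. So visible elements are not test elements.

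For the converse we use two published results.

* An element of a torsion-free hyperbolic group is a test element if and only if it lies in no proper retract (Groves [Gr]).
* A quasiconvex subgroup of infinite index in $G$ has growth rate less than $\lambda$ in the word metric of $G$ (Dahmani, Futer and Wise [DFW]).

Apply Theorem 3 with $\Gamma=G$, and fix its constant $c$. Let $w\in S_n$ satisfy its conclusion. Taking $\phi$ to be the identity gives $\tau(w)\ge cn$. Suppose that $w$ is neither visible nor a test element. Then $w$ lies in a proper retract $Q$, with retraction $\phi:G\to Q$. We show that such $w$ form an exponentially small set.

**Case 1: $Q=\langle z\rangle$ is cyclic.** The retraction shows that $z$ is visible. Hence $w=z^j$ with $|j|\ge2$. Since $A(z)=A(w)$, (H1) gives
$$|z|\le n-\tau(w)+\tau(z)+2K\le n-cn/2+2K,\qquad |j|\le Kn.$$
There are $O(n\lambda^{n-cn/2})$ such elements $w$.

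**Case 2: $Q$ is not cyclic.** Then
$$n\ge\tau(w)=\tau(\phi(w))\ge cnL(\phi),$$
so $L(\phi)\le1/c$. Hence $Q$ is conjugate to a member of a finite list of proper retracts $Q_1,\dots,Q_N$, independent of $n$.

Each $Q_i$ is undistorted, hence quasiconvex. It has infinite index, because the kernel of its retraction is nontrivial and $G$ is torsion-free. So there is $\lambda_1<\lambda$ such that each $Q_i$ has $O(\lambda_1^t)$ elements of length at most $t$.

Write $Q=xQ_ix^{-1}$. Then $w^jx\in xQ_i$ for all $j\in\mathbb Z$. By quasiconvexity, $A(w)$ lies in a uniformly bounded neighbourhood of $xQ_i$. The geodesic from $1$ to $w$ has a subsegment of length at least $\tau(w)-O(1)$ in a uniformly bounded neighbourhood of $A(w)$.

Thus, for large $n$, the word for $w$ has a subword of length $t=\lfloor cn/2\rfloor$ representing an element of $BQ_iB$, where $B$ is a fixed ball. By (1), this has probability $O(n(\lambda_1/\lambda)^t)$. This proves the main assertion.

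**Proof of (a) and (b).** Let $\alpha:G\to H_1(G)/\text{torsion}=\mathbb Z^b$, and let $U$ be the set of vectors with coprime coordinates. For $b\ge2$, Step 5 of Section 3 applies with $c_d$ the Möbius function. With the Chinese remainder theorem, it gives
$$\rho_n(U)=\nu_n\{a:\gcd(a_1,\dots,a_b,q)=1\}\prod_{p\nmid q}(1-p^{-b}).\tag{14}$$

For $F_k$, the first factor is $1$ for odd $n$ and $1-2^{1-k}$ for even $n$. Therefore
$$\rho_n(U)=\frac1{\zeta(k)}\Big(1-\frac{(-1)^n}{2^k-1}\Big).$$
For surface groups, [ACV, Section 4] proves that the even and odd spherical densities of visible elements are these same two numbers, with $k=2g$. By Theorem 1, the periodic sequence $\rho_n(U)$ must then be given by the same formula. Theorem 1 and the main assertion now give (a).

If $b=0$, there are no visible elements. If $b=1$, they have probability $O(n^{-1/2})$ by (8). In both cases the proportion of test elements tends to $1$.

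If $b\ge2$, then (14) is bounded away from $1$, so test elements have positive lower density. The set $\{w:\alpha(w)\equiv e_1\bmod q\}$ is a coset of a finite-index subgroup, so it has positive lower density in balls. Hence $\nu_n(e_1)>0$ on some residue class of $n$ modulo the period, and (14) is positive there. Every large ball has a definite fraction of its elements in the largest sphere whose radius lies in that class. So visible elements also have positive lower density. This proves (b). ∎

**Remark.** For a free group with a free basis, there is a shortcut to the statement that a generic element is visible or a test element. A generic element of $F_k$ is primitive in every subgroup of rank less than $k$ that contains it [Pu, Ka]. A proper retract has rank less than $k$, and a primitive element of a retract is visible. Theorem 3 replaces this argument for arbitrary torsion-free hyperbolic groups and generating sets.

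## References

[ACV] Y. Antolín, L. Ciobanu, N. Viles, *On the asymptotics of visible elements and homogeneous equations in surface groups*, Groups Geom. Dyn. 6 (2012), 619–638.

[AL] G. Arzhantseva, I. Lysenok, *Growth tightness for word hyperbolic groups*, Math. Z. 241 (2002).

[Ca] S. Cantrell, *Statistical limit laws for hyperbolic groups*, arXiv:1905.08147.

[CF] D. Calegari, K. Fujiwara, *Combable functions, quasimorphisms, and the central limit theorem*, Ergodic Theory Dynam. Systems 30 (2010).

[Co] M. Coornaert, *Mesures de Patterson–Sullivan sur le bord d'un espace hyperbolique au sens de Gromov*, Pacific J. Math. 159 (1993).

[CS] S. Cantrell, R. Sharp, *Relative growth in hyperbolic groups*, arXiv:1906.07503.

[DFW] F. Dahmani, D. Futer, D. Wise, *Growth of quasiconvex subgroups*, arXiv:1602.08085.

[GH] É. Ghys, P. de la Harpe (eds.), *Sur les groupes hyperboliques d'après Mikhael Gromov*, Birkhäuser, 1990.

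[GMM] S. Gouëzel, F. Mathéus, F. Maucourant, *Entropy and drift in word hyperbolic groups*, arXiv:1501.05082.

[Gr] D. Groves, *Test elements in torsion-free hyperbolic groups*, New York J. Math. 18 (2012), 651–656.

[GTT] I. Gekhtman, S. Taylor, G. Tiozzo, *Central limit theorems for counting measures in coarse negative curvature*, Compositio Math. 158 (2022); arXiv:2004.13084.

[Ka] I. Kapovich, *Primitivity rank for random elements in free groups*, arXiv:2109.09400.

[KRSS] I. Kapovich, I. Rivin, P. Schupp, V. Shpilrain, *Densities in free groups and $\mathbb Z^k$, visible points and test elements*, arXiv:math/0507573.

[Pa] F. Paulin, *Outer automorphisms of hyperbolic groups and small actions on $\mathbb R$-trees*, in *Arboreal Group Theory*, Springer, 1991.

[Pu] D. Puder, *Expansion of random graphs: new proofs, new results*, Invent. Math. 201 (2015).

[RS] E. Rips, Z. Sela, *Structure and rigidity in hyperbolic groups I*, Geom. Funct. Anal. 4 (1994).

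[Sh] R. Sharp, *Local limit theorems for free groups*, Math. Ann. 321 (2001).

[ST] I. Snopce, S. Tanushevski, *Asymptotic density of test elements in free groups and surface groups*, arXiv:1509.02435.

[Su] M. Sunderland, *Linear progress with exponential decay in weakly hyperbolic groups*, Groups Geom. Dyn. 14 (2020).
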